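\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Specializations via Kummer Theory]{Specializations of Iterated Galois Groups via Kummer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37P05; Secondary: 11R32, 12E25}
\keywords{arboreal representation, post-critically finite map, Kummer theory}

\begin{abstract}
Benedetto, Ghioca, Juul, and Tucker proved that for a post-critically finite
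rational function with $p$-group monodromy over a number field, a single finite
level decides whether a specialization of the iterated Galois group is the whole
group. We give a short proof, by factoring a Kummer generator in a polynomial
ring over the $S$-integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and setting}
Our notation extends that of \cite{BGJT}.
\begin{itemize}
\item $k$ is a number field, $t$ is an indeterminate, and $p$ is a prime;
\item $f\in k(x)$ has degree $d\geq 2$, and $f^n$ is its $n$-th iterate;
\item $P\subseteq\PP^1(\kbar)$ consists of the points $f^i(z)$ with $i\geq 1$
and $z$ a critical point of $f$;
\item $K_n=k(f^{-n}(t))$ and $K_\infty=\bigcup_n K_n$;
\item $K_{\alpha,n}=k(f^{-n}(\alpha))$ and
$K_{\alpha,\infty}=\bigcup_n K_{\alpha,n}$, for $\alpha\in\PP^1(k)$;
\item $k_n=\kbar\cap K_n$, \ $G_n=\Gal(K_n/k(t))$, and
$G_{\alpha,n}=\Gal(K_{\alpha,n}/k)$, for $0\leq n\leq\infty$.
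\end{itemize}
The map $f$ is always assumed to be \emph{post-critically finite} (PCF), which
means that $P$ is finite. By the chain rule, the critical values of $f^n$ are
the points $f^i(z)$ with $1\leq i\leq n$ and $z$ critical for $f$.

For finite $n$, we write $G_{\alpha,n}=G_n$ when the two groups have the same
order, and we write $G_{\alpha,\infty}=G_\infty$ when this happens for all $n$.
If $\alpha\notin P$, a choice of place of $K_\infty$ above $t=\alpha$ identifies
$G_{\alpha,n}$ with a decomposition subgroup of $G_n$ for every $n\leq\infty$,
and these become equalities of groups. The convention about orders lets us allow
$\alpha\in P$ as well.

\subsection{Overview of the problem}
For each finite $n$, Hilbert's irreducibility theorem gives $G_{\alpha,n}=G_n$
outside a thin set of $\alpha$. That set grows with $n$, so more is needed to
compare $G_{\alpha,\infty}$ with $G_\infty$; see \cite{Jones} for a survey.
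For PCF maps, equality was obtained for a cubic polynomial in \cite{BFHJY}, for
normalized Belyi maps in \cite{BEK}, and for $x^2-1$ in \cite{ABCCF}, in each
case under conditions on $\alpha$ and by determining the groups. Benedetto,
Ghioca, Juul, and Tucker then proved the following, without determining any group.

\begin{thm}[{\cite[Theorem 1.2]{BGJT}}]\label{thin}
If $d=2$, then the $\alpha\in k$ with $G_{\alpha,\infty}\neq G_\infty$ form a
thin set.
\end{thm}

They deduce it from their main theorem, which is the result we reprove here.

\begin{thm}[{\cite[Theorem 1.3]{BGJT}}]\label{main}
Suppose that $\Gal(K_1/k_1(t))$ is a $p$-group. Then for some $m=m(f,k)\geq 1$,
every $\alpha\in\PP^1(k)$ with $G_{\alpha,m}=G_m$ satisfies
$G_{\alpha,\infty}=G_\infty$.
\end{thm}

The same method recovers their refinement for unicritical polynomials.

\begin{thm}[{\cite[Theorems 1.4 and 4.6]{BGJT}}]\label{uni}
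Suppose that $f(x)=x^q+c$, where $q$ is a power of $p$, and put
$N=|\{f^i(0):i\geq 1\}|$. The subfields of $k_\infty$ of degree $p$ over $k_1$
generate a finite extension $k'$ of $k_1$, Galois over $k$. For $\alpha\in k$,
the equality $G_{\alpha,\infty}=G_\infty$ is equivalent to
\begin{equation}\label{crit}
[k'K_{\alpha,N}:k]=|G_N|\cdot[k':k_1].
\end{equation}
\end{thm}

Remark~\ref{count} treats the variant in which the orbit of $0$ is counted from
$i=0$. We also obtain, for every map as in Theorem~\ref{main}, an explicit
condition on $\alpha$ that forces $G_{\alpha,\infty}=G_\infty$
(Theorem~\ref{explicit}). For quadratic polynomials, conditions of this kind
come from explicit descriptions of the groups \cite{ABCCF,BGJT2,BGJT3}.
See \cite{AH} for the groups of unicritical polynomials, and \cite{EGKNU} for a
map that is not a polynomial.

\subsection{Strategy of the proof}
As in \cite{BGJT}, the heart of Theorem~\ref{main} is that $K_\infty$ contains
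only finitely many cyclic extensions of $k_1(t)$ of degree $p$. There, this is
shown in three stages. Constant extensions are bounded by studying the
ramification of $k_\infty/k$ and applying the Hermite--Minkowski theorem.
Geometric extensions are bounded using the structure of the \'etale fundamental
group of the punctured line. The two bounds are then combined. A separate
comparison of specializations under base change is used to pass from $k_1$ to $k$.

We replace the three stages by one factorization. Over a number field $E$
containing the $p$-th roots of unity, each extension in question is generated by
a $p$-th root of some $u\in E(t)$. We factor $u$ in $R[t]$, where $R$ is a
principal ring of $S$-integers of $E$. All primes of $R[t]$ outside a fixed
finite list are unramified in the tower, so they occur in $u$ with exponent
divisible by $p$. This leaves finitely many choices for $u$ modulo $p$-th powers.
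The proof of Theorem~\ref{main} thus involves no fundamental group, no form of
the Riemann existence theorem, and no mention of $k_\infty$. Its only input from
number theory is the finiteness of the class number and the unit theorem. The
passage from $k_1$ to $k$ becomes one line of Lemma~\ref{frattini}.

The ingredients have earlier sources. The Kummer argument is the one in the
proof of the weak Mordell--Weil theorem \cite[Proposition VIII.1.6]{AEC}, run in
$R[t]$ instead of $R$. Lemma~\ref{ram} is a form of the finite ramification of
PCF towers \cite{AHM,BIJ}, and the use of separable reduction at the constant
primes comes from \cite[Lemma 2.1]{BGJT}. Lemma~\ref{frattini} is the Frattini
argument of Serre \cite[\S10.6]{Serre}, which \cite{BGJT} also uses. All of
these steps are proved below. In particular, we do not appeal to general
finiteness theorems for covers of arithmetic schemes, such as \cite{HH}.

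Section~\ref{ext} carries out the factorization, Section~\ref{proofs} proves
Theorems~\ref{thin} and~\ref{main}, and Section~\ref{unicritical} proves
Theorem~\ref{uni}.

\section{Extensions of degree $p$}\label{ext}

\subsection{Standard facts}
Besides basic Galois and valuation theory, we use three textbook results.
\begin{itemize}
\item[(K)] \emph{Kummer theory} \cite[VI, \S\S6, 8]{Lang}. Let $F$ be a field
containing a primitive $q$-th root of unity. Each cyclic extension of $F$ of
degree $q$ is $F(u^{1/q})$ for some $u\in F^\times$. If $\Delta\subseteq F^\times$
is a finitely generated group, then $[F(\Delta^{1/q}):F]$ is the order of the
image of $\Delta$ in $F^\times/F^{\times q}$.
\item[(U)] \emph{Class number and units} \cite[I, \S\S6, 11]{Neukirch}. The ring
of integers $\fo_E$ of a number field $E$ has finite class group, and
$\fo_E[1/D]^\times$ is finitely generated for every integer $D\geq 1$.
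\item[(H)] \emph{Hensel's lemma.} Let $v$ be a discrete valuation of a field, and
let $\Phi$ be a binary form of degree $e$ with $v$-integral coefficients. Suppose
that its reduction $\bar\Phi$ has exactly $e$ distinct zeros in $\PP^1$ over an
algebraic closure of the residue field. Then $v$ is unramified in the splitting
field of $\Phi$, with residue field the splitting field of $\bar\Phi$.
\end{itemize}
To get (H) from the usual statement, pass to the unramified extension of the
completion whose residue field is the splitting field of $\bar\Phi$, and lift
each zero in the coordinate $x$ or $1/x$.

\subsection{Kummer generators}\label{gens}
Let $a_1,\dots,a_r$ be the points of $P\setminus\{\infty\}$, and put
$E=k_1(\mu_p,a_1,\dots,a_r)$. Write $f=[A:B]$ with coprime forms
$A,B\in k[X,Y]$ of degree $d$. Composing the pair $(A,B)$ with itself gives
$f^n=[A_n:B_n]$, and $K_n$ is the splitting field of $A_n-tB_n$ over $k(t)$.
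Let $W$ be the nonzero polynomial $f'(x)B(x,1)^2$.

Fix a ring $R=\fo_E[1/D]$ such that
\begin{itemize}
\item[(a)] $R$ contains the $a_i$ and the coefficients of $A$ and $B$;
\item[(b)] the resultant of $A$ and $B$, and some coefficient of $W$, lie in
$R^\times$;
\item[(c)] $R$ is a principal ideal domain.
\end{itemize}
Any sufficiently divisible $D$ will do; for (c), take $D$ divisible by an
integral ideal from each ideal class. By Gauss's lemma, $R[t]$ is a unique
factorization domain. Its fraction field is $E(t)$, and its unit group is
$R^\times$. By (U), the group
\[ \Gamma=\langle R^\times,\ t-a_1,\ \dots,\ t-a_r\rangle\subseteq E(t)^\times \]
is finitely generated.

\begin{lemma}\label{ram}
Let $\pi$ be a prime element of $R[t]$ that is not associate to any $t-a_i$.
Then the $\pi$-adic valuation of $E(t)$ is unramified in $EK_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let bars denote images in the fraction field of $R[t]/(\pi)$. By (b), the map
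$\bar f=[\bar A:\bar B]$ is separable of degree $d$, so
$\bar f^n=[\bar A_n:\bar B_n]$ is separable of degree $d^n$. By (H) applied to
$A_n-tB_n$, it is enough to check that $\bar t$ is not a critical value of
$\bar f^n$.

If $\pi\in R$, then the critical values of $\bar f^n$ are algebraic over
$R/\pi R$, whereas $\bar t$ is transcendental. If $\pi\notin R$, then the residue
field contains $E$ and $\bar f=f$. In this case $\bar t$ is a root of $\pi$.
Since no $t-a_i$ divides $\pi$, we have $\bar t\notin P$.
\end{proof}

\begin{prop}\label{kummer}
Every cyclic extension of $E(t)$ of degree $p$ inside $EK_\infty$ has the form
$E(t,u^{1/p})$ with $u\in\Gamma$. Consequently, the cyclic extensions of $k_1(t)$
of degree $p$ inside $K_\infty$ all lie in a single $K_m$.
\end{prop}

\begin{proof}
By (K), the extension is $E(t,y)$ with $y^p\in E(t)^\times$. Factor
\[ y^p=\varepsilon\prod_{i=1}^r(t-a_i)^{e_i}\prod_\pi\pi^{e_\pi},
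\qquad \varepsilon\in R^\times, \]
where the $\pi$ are pairwise non-associate primes as in Lemma~\ref{ram}. By that
lemma, the $\pi$-adic valuation extends to a $\ZZ$-valued valuation $v$ of
$E(t,y)$, and so $e_\pi=p\,v(y)$ is divisible by $p$. Dividing $y$ by
$\prod_\pi\pi^{e_\pi/p}$ puts $y^p$ in $\Gamma$.

If $L\subseteq K_\infty$ is cyclic of degree $p$ over $k_1(t)$, then $EL$ is
cyclic of degree $1$ or $p$ over $E(t)$. Hence $L$ lies in
$K_\infty\cap E(t,\Gamma^{1/p})$. This field is finite over $k(t)$, because
$\Gamma$ is finitely generated, so it lies in some $K_m$.
\end{proof}

\section{Proof of Theorems~\ref{thin} and~\ref{main}}\label{proofs}

In this section, $\Gal(K_1/k_1(t))$ is assumed to be a $p$-group.

\subsection{Preliminary lemmas}
The following three lemmas are standard; we prove them to keep the paper
self-contained.

\begin{lemma}\label{pgroup}
For every $n\geq 1$, the group $\Gal(K_n/k_1(t))$ is a $p$-group.
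\end{lemma}

\begin{proof}
Each $\beta\in f^{-n}(t)$ is transcendental over $k_1$, so the extension
$k_1(f^{-1}(\beta))/k_1(\beta)$ is isomorphic to $K_1/k_1(t)$. As
$k_1(\beta)\subseteq K_n$, restriction embeds $\Gal(K_{n+1}/K_n)$ in a product of
copies of $\Gal(K_1/k_1(t))$, one for each $\beta$. Now use induction on $n$.
\end{proof}

\begin{lemma}\label{frattini}
Let $F\subseteq K_\infty$ be a finite Galois extension of $k(t)$ that contains
$k_1$ and every cyclic extension of $k_1(t)$ of degree $p$ inside $K_\infty$.
Then no proper closed subgroup of $G_\infty$ restricts onto $\Gal(F/k(t))$.
\end{lemma}

\begin{proof}
Take a closed subgroup that restricts onto $\Gal(F/k(t))$, and any $n\geq 1$
with $F\subseteq K_n$. It suffices to show that the image $H$ of the subgroup in
$G_n$ is all of $G_n$. Put $U=\Gal(K_n/k_1(t))$ and $V=\Gal(K_n/F)$.
Since $HV=G_n$ and $V\subseteq U$, we have $(H\cap U)V=U$.

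If $H\cap U$ were a proper subgroup of the $p$-group $U$, it would lie in a
normal subgroup $M$ of $U$ of index $p$. The fixed field of $M$ lies in $F$, so
$V\subseteq M$ too, which contradicts $(H\cap U)V=U$. Therefore
$H\supseteq U\supseteq V$, and $H=HV=G_n$.
\end{proof}

\begin{lemma}\label{spec}
Let $\ell/k$ be a finite Galois extension, let $\alpha\in\PP^1(k)$, and let
$n\geq 0$.
\begin{itemize}
\item[(i)] If $\alpha$ is not a critical value of $f^n$, then $t=\alpha$ is
unramified in $\ell K_n$, with residue field $\ell K_{\alpha,n}$. Its
decomposition groups are thus isomorphic to $\Gal(\ell K_{\alpha,n}/k)$.
\item[(ii)] Otherwise, $[\ell K_{\alpha,n}:k]<[\ell K_n:k(t)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi=A_n-tB_n$, divided by $t$ if $\alpha=\infty$. Part (i) is (H) for
$\Phi$ over $\ell(t)$. In (ii), the residue field at a place above $t=\alpha$
still contains $\ell$ and splits $\bar\Phi$, so it contains $\ell K_{\alpha,n}$.
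Its degree over $k$ is less than $[\ell K_n:k(t)]$, because $t=\alpha$ ramifies
already in $k(\beta)$ for $\beta\in f^{-n}(t)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m\geq 1$ as in Proposition~\ref{kummer}, and so large that every point of
$P$ is a critical value of $f^m$. Suppose that $G_{\alpha,m}=G_m$. By
Lemma~\ref{spec} with $\ell=k$, we have $\alpha\notin P$, and the decomposition
group $G_{\alpha,\infty}$ is a closed subgroup of $G_\infty$ that restricts onto
$G_m$. Lemma~\ref{frattini} with $F=K_m$ gives $G_{\alpha,\infty}=G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Here $|G_1|=2$, so Theorem~\ref{main} applies with $p=2$. For the finite Galois
extension $K_m/k(t)$, the $\alpha\in k$ with $G_{\alpha,m}\neq G_m$ form a thin
set \cite[\S9.2, Proposition 2]{Serre}.
\end{proof}

\subsection{Other consequences}
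Since Proposition~\ref{kummer} lists the possible Kummer generators, it also
yields a test that requires no knowledge of $m$ or $G_m$. Let $E$, $R$, and
$a_1,\dots,a_r$ be as in Section~\ref{gens}.

\begin{thm}\label{explicit}
Let $\alpha\in k\setminus P$. If $\alpha-a_1,\dots,\alpha-a_r$ are linearly
independent in the $\FF_p$-vector space $E^\times/R^\times E^{\times p}$, then
$G_{\alpha,\infty}=G_\infty$.
\end{thm}

\begin{proof}
Fix $n\geq 1$ and a place $w$ of $EK_n$ above $t=\alpha$. By Lemma~\ref{pgroup},
$\Gal(EK_n/E(t))$ is a $p$-group. Suppose that the decomposition group of $w$ is
a proper subgroup of it. That subgroup then fixes a cyclic extension of $E(t)$ of
degree $p$, which by Proposition~\ref{kummer} is $E(t,u^{1/p})$ with
$u=\varepsilon\prod_i(t-a_i)^{e_i}$ and $\varepsilon\in R^\times$. This field has
residue field $E$ at $w$, so $u(\alpha)\in E^{\times p}$. By independence, $p$
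divides every $e_i$, and then $\varepsilon\in E^{\times p}$. Thus $u$ is a $p$-th
power in $E(t)$, a contradiction.

Hence $w$ is the only place of $EK_n$ above $t=\alpha$. The subfield $K_n$ then
also has only one such place, so $G_{\alpha,n}=G_n$.
\end{proof}

For example, let $f(x)=1/(x-1)^2$ over $\QQ$. Then $P=\{0,1,\infty\}$, and we may
take $R=\ZZ[1/2]$. So $G_{\alpha,\infty}=G_\infty$ as soon as
$-1,\,2,\,\alpha,\,\alpha-1$ are independent modulo squares, as they are for
$\alpha=6$.

\begin{remark}
The proof of Theorem~\ref{main} also applies when $k$ is a non-archimedean local
field of characteristic $0$, as in \cite[Theorem 3.13]{BGJT}. Take $R=E$. Since
$E^\times/E^{\times p}$ is finite, so is $\Gamma/\Gamma^p$, and
$E(t,\Gamma^{1/p})$ is again finite over $k(t)$.
\end{remark}

\section{Proof of Theorem~\ref{uni}}\label{unicritical}

Let $f(x)=x^q+c$, with $q$ a power of $p$. Then $\mu_q\subseteq k_1$, and
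$K_1/k_1(t)$ is cyclic of degree $q$, so Section~\ref{proofs} applies. We have
$r=N$ and $E=k_1$, and we may take $a_i=f^i(0)$ for $1\leq i\leq N$.

If $\ell\subseteq k_\infty$ has degree $p$ over $k_1$, then $\ell(t)/k_1(t)$ is
cyclic by Lemma~\ref{pgroup}, since subgroups of index $p$ in a $p$-group are
normal. Proposition~\ref{kummer} therefore puts $k'$ inside some $k_m$, so $k'$
is a number field. It is Galois over $k$ because $k_1$ and $k_\infty$ are.

\subsection{Preliminary lemmas}
Both lemmas below rest on the identity
\begin{equation}\label{norm}
a_i-t=\prod_{\gamma\in f^{-(i-1)}(t)}(c-\gamma) \qquad (1\leq i\leq N),
\end{equation}
obtained by evaluating $f^{i-1}(x)-t$ at $x=c$. Note that $K_i$ is generated
over $K_{i-1}$ by the $q$-th roots of the elements $\gamma-c$.

\begin{lemma}\label{contain}
Every cyclic extension $L$ of $k_1(t)$ of degree $p$ inside $K_\infty$ lies in
$k'K_N$.
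\end{lemma}

\begin{proof}
By Proposition~\ref{kummer}, $L=k_1(t,y)$ with $y^p\in\Gamma$. By \eqref{norm},
each $t-a_i$ is a $p$-th power in $K_N$ up to sign. Hence $(y/z)^p\in k_1$ for
some $z\in K_N^\times$. The element $y/z$ then lies in $k_\infty$ and has degree
$1$ or $p$ over $k_1$, so it lies in $k'$.
\end{proof}

The next lemma also follows from \cite[Theorem 3.1]{JKMT}. We give a direct
valuation argument, of the kind used in \cite{Stoll}.

\begin{lemma}\label{degree}
We have $[k'K_N:k(t)]=|G_N|\cdot[k':k_1]$.
\end{lemma}

\begin{proof}
Let $\ell$ be $k_1$ or $k'$, and let $1\leq i\leq N$. As $a_1,\dots,a_N$ are
distinct, $a_i$ is not a critical value of $f^{i-1}$. By Lemma~\ref{spec}(i),
$\ell K_{i-1}$ has a $\ZZ$-valued valuation $v$ above $t=a_i$ with $v(t-a_i)=1$.
The factors in \eqref{norm} are integral over $k[t]$, so one of them has
valuation $1$ and the rest have valuation $0$. Since $f^{i-1}(x)-t$ is
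irreducible over $\ell(t)$, each factor is singled out in this way by some
conjugate of $v$.

Modulo $q$-th powers in $\ell K_{i-1}$, the elements $\gamma-c$ therefore
generate a group isomorphic to $(\ZZ/q\ZZ)^{q^{i-1}}$. By (K), we get
$[\ell K_i:\ell K_{i-1}]=q^{q^{i-1}}$ for both choices of $\ell$. Hence
$[k'K_N:k'(t)]=[K_N:k_1(t)]$, and multiplying by $[k':k]$ gives the lemma.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{uni}]
Put $F=k'K_N$. By Lemma~\ref{degree}, condition \eqref{crit} says that
$[k'K_{\alpha,N}:k]=[F:k(t)]$.

If $\alpha\in P$, then $\alpha$ is a critical value of $f^N$, and
Lemma~\ref{spec}(ii) shows that both \eqref{crit} and
$G_{\alpha,\infty}=G_\infty$ fail. If $\alpha\notin P$, then by
Lemma~\ref{spec}(i), the image of $G_{\alpha,\infty}$ in $\Gal(F/k(t))$ has order
$[k'K_{\alpha,N}:k]$. So \eqref{crit} holds exactly when this image is all of
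$\Gal(F/k(t))$. By Lemmas~\ref{frattini} and~\ref{contain}, that is equivalent to
$G_{\alpha,\infty}=G_\infty$.
\end{proof}

\begin{remark}\label{count}
In \cite[Lemma 4.1]{BGJT} the orbit of $0$ is counted from $i=0$, which gives
$N+1$ when $0$ is not periodic. A criterion of the form \eqref{crit} holds at
every level $n\geq N$, for a suitable finite extension of $k_1$, so we recover
\cite[Theorem 1.4]{BGJT} with either count.

Indeed, $\Gal(k'/k_1)$ is elementary abelian, so some subfield $k''$ of $k'$
satisfies $k''\cap k_n=k_1$ and $k''(k'\cap k_n)=k'$. Then $k'K_n=k''K_n$ has
degree $|G_n|\cdot[k'':k_1]$ over $k(t)$. Moreover,
$k''K_{\alpha,n}\subseteq k'K_{\alpha,n}$, with equality for $\alpha\notin P$,
since the residue field $K_{\alpha,n}$ then contains $k_n$. The proof above, with
$F=k'K_n$, shows that $G_{\alpha,\infty}=G_\infty$ is equivalent to
$[k''K_{\alpha,n}:k]=|G_n|\cdot[k'':k_1]$.
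\end{remark}

\section{Further questions}

The level $m$ in Theorem~\ref{main} must depend on $k$. To see this, take
$f(x)=x^2$, let $\alpha$ be a root of unity of order $2^n$ with $n\geq 1$, and let
$k=\QQ(\alpha)$. Then $|G_{\alpha,n}|=|G_n|=2^n$, whereas
$|G_{\alpha,n+1}|=2^{n+1}$ and $|G_{n+1}|=2^{n+2}$. Our proof confines the
relevant extensions to the explicit field $E(t,\Gamma^{1/p})$, but it does not
say at which level they enter the tower.

\begin{question}
Can $m$ be bounded effectively in terms of $d$, $|P|$, and $[k:\QQ]$?
\end{question}

\end{document}
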